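\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Small local times along lines of the Brownian sheet]
{Lower tails of local times along lines of the Brownian sheet and quasi-sure ergodic properties of Brownian paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 60J55, 60G60}
\keywords{Brownian sheet, local time, capacity in Wiener space, ratio ergodic theorem}

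\begin{document}

\begin{abstract}
We show that the smallest of the local times at zero along the lines $s\in[1,2]$ of a Brownian sheet is at most $h$ with probability of exact order $h\log^2(1/h)$. This closes the gap left by Khoshnevisan, R\'ev\'esz and Shi \cite{KRS04}, whose upper bound decays more slowly than every power of $h$. We deduce exact integral tests for these local times, and we characterise the nonnegative integrable functions for which the ratio ergodic theorem holds quasi-surely. It fails for some of them.
\end{abstract}

\maketitle

\section{Introduction}

This paper has three aims. The first is to find the capacity, in Wiener space, of the set of paths whose local time at zero is small. The second is to describe exactly how small the local times along the lines of a Brownian sheet can become. The third is to decide for which functions the ratio ergodic theorem holds on all these lines at once.

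Let $W$ be a real valued Brownian sheet, and let $L(s,t)$ be the local time at zero, up to time $t$, of the line $(W_{s,u},u\geq0)$. Walsh \cite{Wa78} constructed these local times simultaneously for all $s>0$. Shigekawa \cite{Sh84} proved the corresponding quasi-sure statement on Wiener space, and Lacey \cite{La90} studied the regularity in $s$. For fixed $s$, the variable $L(s,1)$ is of order $s^{-1/2}$, and Khoshnevisan \cite{Kh95} conjectured that it tends to infinity almost surely as $s\to0$. The difficulty is to rule out random lines on which the local time is abnormally small.

Khoshnevisan, R\'ev\'esz and Shi \cite{KRS04} proved this conjecture by means of a maximal inequality: for some $\gamma>0$ and all small $h$,
\begin{equation}\label{eq:KRS}
\Pb\Big(\min_{1\leq s\leq2}L(s,1)<h\Big)\leq\exp\Big(-\frac{\gamma\log(1/h)}{\log\log(1/h)}\Big).
\end{equation}
A single line gives a lower bound of order $h$. This left open the true order of the probability, and even whether it decays polynomially. To our knowledge, \eqref{eq:KRS} has not been improved since. We prove that
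\begin{equation}\label{eq:intro}
\Pb\Big(\min_{1\leq s\leq2}L(s,1)\leq h\Big)\asymp h\log^2(1/h),\qquad 0<h\leq1/2,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Theorem \ref{theo:main} gives the exact order when $[1,2]$ is replaced by any compact subset.

Estimates of this precision are known for the supremum of the path. Mountford \cite{Mo92} found the quasi-sure upper functions. Khoshnevisan, Levin and M\'endez-Hern\'andez \cite{KLM} expressed the capacity of small balls through Kolmogorov entropy, and we borrow from them this formulation and the second moment scheme for the lower bound. Their upper bound uses the fact that the supremum is a Lipschitz function of the path, whereas local time is not even continuous in the uniform norm. We argue instead with the first time at which all the lines of a thin strip have gathered local time $h$, and we prove an inequality for this time which bounds its tail in terms of itself.

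From \eqref{eq:intro} we obtain an integral test for the rate of explosion as $s\to0$, where \cite{KRS04} gives $L(s,1)=s^{-1/2+o(1)}$. We also obtain the quasi-sure counterpart of the lower class test of Chung and Hunt \cite{CH49} and Hirsch \cite{Hi65} (see Theorems \ref{theo:explosion} and \ref{theo:lower}).

Finally, we consider the ratio ergodic theorem
\begin{equation}\label{eq:ratio}
\lim_{t\to\infty}\frac{1}{L(s,t)}\int_0^tf(W_{s,u})\dd u=\int_\R f(x)\dd x.
\end{equation}
On a fixed line it holds almost surely for every $f\in L^1(\R)$. It is shown in \cite{KRS04} that it holds uniformly in $s\in[1,2]$ when $\int(1+|x|)|f(x)|\dd x<\infty$. We prove in Theorem \ref{theo:ratio} that it is enough to have
\[
\sum_{k\geq0}a_k\log^2(1/a_k)<\infty,\qquad a_k=\int_{2^k\leq|x|<2^{k+1}}|f(x)|\dd x,
\]
and that this condition is necessary when $f\geq0$. Thus integrability alone does not suffice. The exceptional sets here are sets of paths, and should not be confused with the exceptional sets of starting points in \cite{Fi98}.

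We now fix the terminology. A Brownian sheet is a continuous centred Gaussian process $(W_{s,t};s,t\geq0)$ with covariance $(s\wedge s')(t\wedge t')$. Stopping times refer to the usual augmentation $(\F_t)$ of the filtration $\sigma(W_{s,u};s\geq0,u\leq t)$.

\begin{defi}
The local time along lines \cite{Wa78} is the continuous field $(L^x(s,t);x\in\R,s>0,t\geq0)$ such that, almost surely,
\[
\int_0^tg(W_{s,u})\dd u=\int_\R g(x)L^x(s,t)\dd x
\]
for all $s>0$, $t\geq0$ and all Borel functions $g\geq0$. We write $L=L^0$.
\end{defi}

\begin{defi}
Let $U_r=e^{-r/2}W_{e^r,\cdot}$, $r\geq0$, be the Ornstein--Uhlenbeck process on Wiener space. The capacity of a Borel set $\Lambda$ of paths is
\[
\mathrm{Cap}(\Lambda)=\int_0^\infty e^{-v}\,\Pb(U_r\in\Lambda\text{ for some }r\leq v)\dd v,
\]
and a property holds quasi-surely if it holds off a set of capacity zero (see \cite{Fu84,Kh04}). A set of real numbers is $\ve$-separated if its points are at mutual distances at least $\ve$. The largest cardinality of an $\ve$-separated subset of $E$ is denoted by $K_E(\ve)$.
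\end{defi}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and
\[
\lambda(h)=2+\log^+(1/h),\qquad\Phi(h)=h\lambda(h)^2,\qquad\Phi(0)=0.
\]
The function $\Phi$ is continuous and increasing, and $\Phi(h)/h$ is non-increasing. Hence $\Phi$ is countably subadditive, and
\begin{equation}\label{eq:Phi}
\Phi(Kh)\leq K\Phi(h)\ \text{ for }K\geq1,\qquad\Phi(hh')\leq\Phi(h)\Phi(h'),
\end{equation}
the last inequality because $\lambda(hh')\leq\lambda(h)\lambda(h')$.

We shall use the following standard facts. Let $\tau$ be a finite stopping time and let $w>0$ be $\F_\tau$-measurable. By the strong Markov property and scaling,
\[
W^{\tau,w}_{s,t}=w^{-1}(W_{s,\tau+w^2t}-W_{s,\tau})
\]
is a Brownian sheet independent of $\F_\tau$. Its local times $\widetilde L$ satisfy
\begin{equation}\label{eq:shift}
L^x(s,\tau+w^2t)-L^x(s,\tau)=w\,\widetilde L^{(x-W_{s,\tau})/w}(s,t).
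\end{equation}
For $a>0$, the process $a^{-1/2}W_{as,t}$ is a Brownian sheet with local times $\sqrt a\,L^{\sqrt ax}(as,t)$. The $\sigma$-algebra $\bigcap_{\ve>0}\sigma(W_{s,\cdot};s\leq\ve)$ is trivial by Blumenthal's law (see \cite[Section 2]{Kh04}). So is $\bigcap_{t>0}\sigma(W_{\cdot,u};u\geq t)$, by symmetry and time inversion. We also need Ray's theorem: the local time of a Brownian motion at a fixed time is almost surely positive throughout the interior of its range. This follows from the first Ray--Knight theorem \cite[Chapter XI]{RY99}.

There are two further sections. In Section \ref{sec:tail} we estimate the increments of the local times and then prove \eqref{eq:intro}. Section \ref{sec:appl} contains the integral tests and the ratio ergodic theorem.

\section{Lower tails of the local times along lines}\label{sec:tail}

\subsection{Increments of the local times}

We need some H\"older regularity of $L$, with moments, uniformly over the lines. Sharper moduli are known \cite{La90,KRS04}, but we include a short proof of the form that we use. It follows Bogso, Dieye and Menoukeu Pamen \cite[Proposition 3.1]{BDM}: one conditions on the increment of the sheet between two lines and uses the forward and backward It\^o integrals of \cite{FPS95,Ei00}.

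\begin{prop}\label{prop:incr}
For every $p\geq2$ there is $C_p$ such that, for $|x-x'|\leq1$, $s,s'\in[1,2]$ and $t,t'\in[0,1]$,
\[
\|L^{x'}(s',t')-L^x(s,t)\|_p\leq C_p\big(|x-x'|+|s-s'|+|t-t'|\big)^{1/6}.
\]
\end{prop}

\begin{proof}
Suppose $s\leq s'$. The standard Brownian motion $\beta=s^{-1/2}W_{s,\cdot}$ is independent of $D=W_{s',\cdot}-W_{s,\cdot}$. From any starting point, Brownian motion spends an expected time at most $|J|\sqrt r$ in an interval $J$ before time $r$. Kac's moment formula therefore gives
\begin{equation}\label{eq:Kac}
\Big\|\int_t^{t'}\one_J(\beta_u)\dd u\Big\|_p\leq C_p|J|\,|t'-t|^{1/2}.
\end{equation}
By Fatou's lemma, $\|L^x(s,t')-L^x(s,t)\|_p\leq C_p|t'-t|^{1/2}$. We may thus assume $t=t'$.

The process $\widehat\beta_u=\beta_{1-u}-\beta_1+\int_0^u\beta_{1-v}(1-v)^{-1}\dd v$ is a Brownian motion in the filtration of $(\beta_{1-u})$. If $g$ and $\partial_zg$ are bounded and continuous, then (see \cite{Ei00} and \cite[Section 2]{BDM})
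\begin{align}\label{eq:FB}
\int_0^t\partial_zg(u,\beta_u)\dd u={}&-\int_0^tg(u,\beta_u)\dd\beta_u-\int_{1-t}^1g(1-u,\beta_{1-u})\dd\widehat\beta_u\\
&+\int_0^tg(u,\beta_u)\frac{\beta_u}{u}\dd u.\nonumber
\end{align}
Let $\phi_\ve$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-\ve]$ and to $1$ on $[\ve,\infty)$. Conditionally on $D$, apply \eqref{eq:FB} to
\[
g(u,z)=\phi_\ve(\sqrt s\,z+D_u-x')-\phi_\ve(\sqrt s\,z-x).
\]
As $\ve\to0$, the left side tends to $\sqrt s\,(L^{x'}(s',t)-L^x(s,t))$.

Put $\Delta=|x-x'|+\sup_{u\leq1}|D_u|$. Then $|g|\leq1$, and $g(u,z)=0$ unless $|\sqrt s\,z-x|\leq\Delta+\ve$. By \eqref{eq:Kac}, the variable $V=\int_0^1g(u,\beta_u)^2\dd u$ satisfies
\[
\|V\|_p\leq C_p\|\Delta+\ve\|_p\leq C_p\big(|x-x'|+\sqrt{s'-s}+\ve\big).
\]
By the Burkholder--Davis--Gundy inequality, both stochastic integrals in \eqref{eq:FB} have $L^p$ norm at most $C_p\|V\|_p^{1/2}$. By H\"older's inequality, the last term is bounded by $V^{1/3}Y^{2/3}$, where $Y=\int_0^1|\beta_u/u|^{3/2}\dd u$. Since $\|Y\|_p\leq C_p\int_0^1u^{-3/4}\dd u$, this term has $L^p$ norm at most $C_p\|V\|_p^{1/3}$. Fatou's lemma concludes the proof.
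\end{proof}

\begin{corollary}\label{cor:Gamma}
Define
\[
\Gamma(t)=\sup_{1\leq s\leq2,\ u\leq t}\Big(|W_{s,u}|+\sup_{x\neq y}\frac{|L^x(s,u)-L^y(s,u)|}{|x-y|^{1/8}}\Big).
\]
Then $\Gamma(1)$ has moments of all orders.
\end{corollary}

\begin{proof}
Let $R$ be the maximum of $|W|$ on $[1,2]\times[0,1]$; it has Gaussian tails. For $n\in\Z$, let $\Theta_n$ be the supremum of the above quotient over $s\in[1,2]$, $u\leq1$ and $x,y\in[n,n+1]$. Proposition \ref{prop:incr} and Kolmogorov's criterion give $\sup_n\|\Theta_n\|_{2p}<\infty$. Moreover $\Gamma(1)\leq R+\sum_n\Theta_n$, and $\Theta_n=0$ unless $R\geq|n|-1$. Hence
\[
\|\Gamma(1)\|_p\leq\|R\|_p+\sum_n\|\Theta_n\|_{2p}\,\Pb(R\geq|n|-1)^{1/(2p)}<\infty.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:trial}
There are $c_0,p_0,\delta_0\in(0,1)$ such that, for every closed interval $I\subset[1,2]$ of length at most $\delta_0$,
\begin{equation}\label{eq:trial}
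\Pb\big(L^x(s,1)>c_0\text{ for all }|x|\leq1\text{ and }s\in I\big)\geq p_0.
\end{equation}
\end{corollary}

\begin{proof}
By Ray's theorem, we can choose $c_0$ and $p_0$ so that $\min_{|x|\leq1}L^x(1,1)>3c_0$ with probability at least $2p_0$. By scaling, $\min_{|x|\leq1}L^x(a,1)>2c_0$ with probability at least $2p_0$ for every $a\in[1,2]$. The map $(x,s)\mapsto L^x(s,1)$ is uniformly continuous on $[-1,1]\times[1,2]$. It remains to take $\delta_0$ so small that its modulus of continuity at $\delta_0$ exceeds $c_0$ with probability at most $p_0$.
\end{proof}

\subsection{A sharp maximal inequality and a capacity estimate}

The following is our main result.

\begin{theorem}\label{theo:main}
There is a constant $C$ such that, for every non-empty compact set $E\subset[1,2]$ and every $h\in(0,1/2]$,
\[
C^{-1}hK_E\big(\lambda(h)^{-2}\big)\leq\Pb\Big(\min_{s\in E}L(s,1)\leq h\Big)\leq ChK_E\big(\lambda(h)^{-2}\big).
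\]
In particular \eqref{eq:intro} holds, and
\begin{equation}\label{eq:max}
\Pb\Big(\min_{1\leq s\leq2}L(s,1)\leq h\Big)\leq C\Phi(h)\qquad\text{for all }h>0.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:cap}
For a continuous path $\omega$, let $\ell_t(\omega)=\limsup_{\ve\to0}\frac{1}{2\ve}\int_0^t\one_{\{|\omega_u|\leq\ve\}}\dd u$. Then
\[
\mathrm{Cap}\{\ell_1\leq h\}\asymp h\log^2(1/h),\qquad0<h\leq1/2.
\]
\end{corollary}

The proof of Theorem \ref{theo:main} has two steps. We first show that a strip of width of order $\lambda(h)^{-2}$ behaves like a single line. We then show that lines further apart are weakly correlated. The first inequality in the next lemma is a form of Burkholder's weak type inequality \cite{Bu66}.

\begin{lemma}\label{lem:stop}
Let $I=[a,a+\delta]\subset[1,2]$ and $M_t=\sup_{s\in I,\,u\leq t}|W_{s,u}-W_{a,u}|$. For every bounded stopping time $T$,
\[
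\sup_{t>0}\sqrt t\,\Pb(T\geq t)\leq3\,\E[L(a,T)],\qquad\E[M_T]\leq C\sqrt\delta\,\E[\sqrt T].
\]
\end{lemma}

\begin{proof}
Let $\beta=a^{-1/2}W_{a,\cdot}$, let $\sigma$ be its exit time from $(-\sqrt t,\sqrt t)$, and put $S=T\wedge\sigma$. Since $\E[S]=\E[\beta_S^2]\leq\sqrt t\,\E|\beta_S|$, we have
\[
\Pb(T\geq t)\leq\Pb(\sigma\leq T)+\Pb(S\geq t)\leq\frac{2\,\E|\beta_S|}{\sqrt t}\leq\frac{2\,\E|\beta_T|}{\sqrt t}.
\]
Tanaka's formula gives $\E|\beta_T|=\sqrt a\,\E[L(a,T)]$, and the first inequality follows.

For $j\in\Z$, let $X_j$ be the supremum of $|W_{s,u}-W_{a,u}-W_{s,4^j}+W_{a,4^j}|$ over $s\in I$ and $4^j\leq u\leq4^{j+1}$. It is independent of $\F_{4^j}$, and $\E[X_j]=C\sqrt\delta\,2^j$ by scaling. The second inequality follows from
\[
M_T\leq\sum_jX_j\one_{\{T>4^j\}},\qquad\sum_j2^j\one_{\{T>4^j\}}\leq2\sqrt T.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:strip}
There is $\ve_0>0$ such that, if $h\in(0,1/2]$ and $I=[a,a+\delta]\subset[1,2]$ with $\delta\leq\ve_0\lambda(h)^{-2}$, then
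\[
\Pb\Big(\min_{s\in I}L(s,1)\leq h\Big)\leq Ch.
\]
\end{prop}

\begin{proof}
We take $\ve_0\leq\delta_0$, so that Corollary \ref{cor:trial} applies to $I$. Consider the stopping times
\[
\zeta=\inf\Big\{t\geq0:\ \min_{s\in I}L(s,t)>h\Big\},\qquad T=\zeta\wedge1.
\]
We claim that
\begin{equation}\label{eq:claim}
\E[L(a,T)]\leq p_0^{-1}\big(h/c_0+\E[M_T]\big).
\end{equation}
To see this, set $\tau_1=0$ and, recursively,
\[
w_i=h/c_0+M_{\tau_i},\qquad\tau_{i+1}=\inf\{t\geq\tau_i+w_i^2:\ W_{a,t}=0\}.
\]
These stopping times are finite and tend to infinity, and $L(a,\cdot)$ increases only on the intervals $[\tau_i,\tau_i+w_i^2]$. Since $\E[L(a,1)]\leq1$, identity \eqref{eq:shift} gives
\begin{equation}\label{eq:sumw}
\E[L(a,T)]\leq\sum_i\E\big[w_i\one_{\{\tau_i<T\}}\big].
\end{equation}
Let $G_i$ be the event in \eqref{eq:trial} for the sheet $W^{\tau_i,w_i}$. It is independent of $\F_{\tau_i}$ and has probability at least $p_0$. As $W_{a,\tau_i}=0$, we have $|W_{s,\tau_i}|\leq M_{\tau_i}\leq w_i$ for all $s\in I$. On $G_i$, identity \eqref{eq:shift} therefore yields
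\[
L(s,\tau_i+w_i^2)>c_0w_i\geq h\qquad\text{for all }s\in I,
\]
so that $T\leq\tau_{i+1}$. Consequently the events $\{\tau_i<T\}\cap G_i$ are pairwise disjoint. On each of them $w_i\leq h/c_0+M_T$. The right side of \eqref{eq:sumw} is thus at most
\[
p_0^{-1}\sum_i\E\big[w_i\one_{\{\tau_i<T\}\cap G_i}\big]\leq p_0^{-1}\big(h/c_0+\E[M_T]\big),
\]
which proves \eqref{eq:claim}.

Now let $\alpha=\sup_{t>0}\sqrt t\,\Pb(T\geq t)$, and note that $\alpha\leq1$. By Lemma \ref{lem:stop} and \eqref{eq:claim}, there is an absolute constant $C_1$ such that
\[
\alpha\leq C_1\big(h+\sqrt\delta\,\E[\sqrt T]\big).
\]
On the other hand,
\[
\E[\sqrt T]=\int_0^1\Pb(T\geq r^2)\dd r\leq h+\alpha\log(1/h).
\]
Hence $\alpha\leq2C_1h+C_1\sqrt{\ve_0}\,\alpha$. With $\ve_0=\min\{\delta_0,(2C_1)^{-2}\}$ we get $\alpha\leq4C_1h$. The event in the statement implies $T\geq1$, so its probability is at most $\alpha$.
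\end{proof}

\begin{remark}
The factor $\log(1/h)$ in this proof is the cost of passing from the weak $L^1$ norm of $\sqrt T$ to its $L^1$ norm. It is squared in \eqref{eq:intro} because the sheet oscillates by $\sqrt{\delta t}$ across a strip of width $\delta$.
\end{remark}

We turn to the lower bound. For a compact interval $J=[u,v]\subset(0,\infty)$ put $q(J)=\sqrt{u/v}$, and put $q(\emptyset)=1$.

\begin{lemma}\label{lem:pair}
Let $0<s\leq s'$ and $\nu=\pi/(\pi-\arccos\sqrt{s/s'})$. There is an absolute constant $C$ such that, for all compact intervals $J,J'\subset(0,\infty)$,
\begin{equation}\label{eq:pair}
\Pb\big(W_{s,\cdot}>0\text{ on }J,\ W_{s',\cdot}>0\text{ on }J'\big)\leq Cq(J)q(J')q(J\cap J')^{\nu-2}.
\end{equation}
Moreover,
\begin{equation}\label{eq:nu}
\nu-1\geq\pi^{-1}\sqrt{1-s/s'},\qquad0\leq2-\nu\leq2\sqrt{s/s'}.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be a planar Brownian motion and $H_u=1+|Z_u|^2/u$. Let $\mathcal C$ be an open wedge with apex $0$ and angle $\pi/\mu$, where $1\leq\mu\leq2$. We first show that, for $0<u\leq v$,
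\begin{equation}\label{eq:wedge}
\E\big[H_v\one_{\{Z\in\mathcal C\text{ on }[u,v]\}}\,\big|\,Z_u\big]\leq C(u/v)^{\mu/2}H_u.
\end{equation}
By scaling we take $v=1$. Write $z=Z_u\in\mathcal C$. The left side is at most $3+|z|^2$, which settles the cases $u\geq1/2$ and $|z|\geq1$. It also shows that \eqref{eq:wedge} holds with $\mathcal C=\R^2$ and $\mu=0$.

Suppose that $u<1/2$ and $|z|<1$. For a Brownian motion started at $z$, let $\rho$ be the exit time from $\mathcal C$ and let $T_r$ be the first time at which the modulus is at least $r$. In a half of the unit disc, the harmonic measure of the circular arc from a point $\xi$ is at most $\frac4\pi\arctan|\xi|$. By conformal invariance,
\[
\Pb_z(T_r<\rho)\leq2(|z|/r)^\mu\qquad\text{for all }r>0.
\]
If $T_1\wedge\rho>1/2$, then $T_{2^{-j}}\wedge\rho-T_{2^{-j-1}}\wedge\rho>2^{-j-2}$ for some $j\geq0$. In that case $T_{2^{-j-1}}<\rho$, and the path then stays in the disc of radius $2^{-j}$ for a time $2^{-j-2}$. Hence
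\[
\Pb_z(T_1\wedge\rho>1/2)\leq C\sum_{j\geq0}(2^{j+1}|z|)^\mu e^{-c2^j}\leq C|z|^\mu.
\]
We distinguish whether $T_1>1-u$ or not, and use the strong Markov property at $T_1$ in the second case. This bounds the left side of \eqref{eq:wedge} by
\[
2\,\Pb_z(T_1\wedge\rho>1/2)+4\,\Pb_z(T_1<\rho)\leq C|z|^\mu\leq Cu^{\mu/2}H_u,
\]
and \eqref{eq:wedge} is proved.

The pair $(W_{s,\cdot}/\sqrt s,W_{s',\cdot}/\sqrt{s'})$ has the law of $(\langle Z,e\rangle,\langle Z,e'\rangle)$, where $Z_0=0$ and the unit vectors $e,e'$ make an angle $\vartheta=\arccos\sqrt{s/s'}$. The endpoints of $J$ and $J'$ delimit at most three intervals. On each of them, the event in \eqref{eq:pair} confines $Z$ to the plane ($\mu=0$), to a half-plane ($\mu=1$), or, on $J\cap J'$, to a wedge of angle $\pi-\vartheta$ ($\mu=\nu$). Applying \eqref{eq:wedge} to these intervals from right to left and using $\E[H_u]=3$, we obtain \eqref{eq:pair}.

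Finally, $\nu-1=\vartheta/(\pi-\vartheta)\geq\pi^{-1}\sin\vartheta$ and $2-\nu=(\pi-2\vartheta)/(\pi-\vartheta)\leq2\cos\vartheta$, which is \eqref{eq:nu}.
\end{proof}

For $s,s'\in[1,2]$, inequality \eqref{eq:nu} gives
\begin{equation}\label{eq:kappa}
\nu\geq1+\kappa(s,s'),\qquad\text{where }\kappa(s,s')=\tfrac15\sqrt{|s-s'|}\leq\tfrac15.
\end{equation}
If $h\leq1/2$, then $\log(1/h)\geq\lambda(h)/4$. Hence, for every $\lambda(h)^{-2}$-separated set $S\subset[1,2]$ and every $s'\in[1,2]$,
\begin{equation}\label{eq:sum}
\sum_{s\in S}h^{\kappa(s,s')}\leq2\sum_{i\geq0}e^{-\sqrt i/20}\leq C.
\end{equation}
The third condition in the next event will only be needed for the ratio ergodic theorem.

\begin{lemma}\label{lem:A}
There are $c,c_1>0$ such that, for all $s\in[1,2]$ and $h\in(0,1/2]$, the event
\[
A(s,h)=\Big\{L(s,h^2)\leq h,\ \ W_{s,\cdot}>0\text{ on }[h^2,1],\ \min_{1\leq x\leq3}L^x(s,1)>c_1\Big\}
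\]
has probability at least $ch$. On this event, $L(s,1)\leq h$.
\end{lemma}

\begin{proof}
We use the Markov property at the times $h^2$ and $1/2$. By scaling,
\[
\Pb\big(L(s,h^2)\leq h,\ h\leq W_{s,h^2}\leq2h\big)\geq\Pb\big(L(1,1)\leq1,\ 1\leq W_{1,1}\leq\sqrt2\big)>0.
\]
Given $W_{s,h^2}=y\in[h,2h]$, the reflection principle shows that the line stays positive on $[h^2,1/2]$ and ends in $[7/4,9/4]$ with probability
\[
\int_{7/4}^{9/4}\frac{e^{-(z-y)^2/(2r)}}{\sqrt{2\pi r}}\big(1-e^{-2yz/r}\big)\dd z\geq ch,\qquad r=s(\tfrac12-h^2)\in[\tfrac14,1].
\]
Write $W_{s,1/2+t}-W_{s,1/2}=\beta_{st}$, with $\beta$ a standard Brownian motion. It now suffices that $|\beta|<3/2$ on $[0,1]$ and that the local time of $\beta$ at time $1/2$ exceed $2c_1$ throughout $[-5/4,5/4]$. With positive probability, $|\beta|<3/2$ on $[0,1]$ and $\beta$ visits both $11/8$ and $-11/8$ before time $1/2$. Ray's theorem then provides a suitable $c_1$. The last assertion holds because the line has no zero in $[h^2,1]$.
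\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $S$ be a $\lambda(h)^{-2}$-separated subset of $E$ with $K=K_E(\lambda(h)^{-2})$ points. By maximality, $E$ is covered by $K$ intervals of length $2\lambda(h)^{-2}$. It is therefore covered by $K\lceil2/\ve_0\rceil$ intervals to which Proposition \ref{prop:strip} applies. This gives the upper bound.

Let $N=\sum_{s\in S}\one_{A(s,h)}$. By \eqref{eq:pair} with $J=J'=[h^2,1]$ and \eqref{eq:kappa}, we have $\Pb(A(s,h)\cap A(s',h))\leq Ch^{1+\kappa(s,s')}$. Lemma \ref{lem:A} and \eqref{eq:sum} now give
\begin{equation}\label{eq:moments}
\E[N]\geq chK,\qquad\E[N^2]\leq ChK.
\end{equation}
The lower bound follows from $\Pb(N>0)\geq\E[N]^2/\E[N^2]$.

For $E=[1,2]$ we have $\lambda(h)^2\leq K\leq2\lambda(h)^2$. This gives \eqref{eq:intro} and \eqref{eq:max}, the latter being trivial for $h>1/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
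By stationarity, $\mathrm{Cap}(\Lambda)$ is comparable to the probability that $U_r\in\Lambda$ for some $r\leq\log2$ (see \cite[Section 2]{KLM}). For $s=e^r\in[1,2]$ we have $\ell_1(U_r)=\sqrt s\,L(s,1)$. The result follows from \eqref{eq:intro}, applied to $h$ and to $h/\sqrt2$.
\end{proof}

\section{Quasi-sure properties of Brownian paths}\label{sec:appl}

In this section we apply the estimates of Section \ref{sec:tail}, first to the lower functions of $L$ and then to \eqref{eq:ratio}.

\subsection{Integral tests for the local times along lines}

\begin{theorem}\label{theo:explosion}
Let $\psi:(0,1]\to(0,1]$ be non-decreasing. Almost surely,
\[
\liminf_{s\to0}\frac{\sqrt s\,L(s,1)}{\psi(s)}=
\begin{cases}
\infty&\text{if }\int_0^1\Phi(\psi(s))\,s^{-1}\dd s<\infty,\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{theo:lower}
Let $\psi:[1,\infty)\to(0,1]$ be non-increasing. If $\int_1^\infty\Phi(\psi(t))\,t^{-1}\dd t<\infty$, then almost surely
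\[
\lim_{t\to\infty}\ \min_{1\leq s\leq2}\frac{L(s,t)}{\sqrt t\,\psi(t)}=\infty.
\]
Otherwise, almost surely, $\liminf_{t\to\infty}L(s,t)/(\sqrt t\,\psi(t))=0$ for all $s$ in a dense $G_\delta$ subset of $[1,2]$.
\end{theorem}

\begin{remark}
By Theorem \ref{theo:explosion}, the lower limit of $\sqrt s\log(1/s)(\log\log(1/s))^\gamma L(s,1)$ as $s\to0$ is infinite for $\gamma>3$ and zero for $\gamma\leq3$. On a fixed line, the classical test corresponding to Theorem \ref{theo:lower} involves $\int^\infty\psi(t)t^{-1}\dd t$. Thus, for $1<\gamma\leq3$, the function $\sqrt t/(\log t\,(\log\log t)^\gamma)$ is a lower function for Brownian local time almost surely, but not quasi-surely.
\end{remark}

Both proofs use the following consequence of the Paley--Zygmund inequality. Let $N_k$ be nonnegative random variables with $\E[N_k]\geq cm_k$, where $m_k\geq0$ and $\Sigma_n=\sum_{k\leq n}m_k\to\infty$. Then
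\begin{equation}\label{eq:PZ}
\E\Big[\Big(\sum_{k\leq n}N_k\Big)^2\Big]\leq C(\Sigma_n^2+\Sigma_n)\text{ for all }n\quad\Longrightarrow\quad\Pb\Big(\sum_kN_k=\infty\Big)>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{theo:explosion}]
The integral converges if and only if $\sum_k\Phi(\psi(2^{-k}))$ does. Let $L_k$ be the local time at zero of the sheet $2^{k/2}W_{2^{-k}s,t}$, so that
\begin{equation}\label{eq:Lk}
\sqrt{2^{-k}s}\,L(2^{-k}s,1)=\sqrt s\,L_k(s,1),\qquad1\leq s\leq2.
\end{equation}
Suppose that the series converges, and let $K\geq1$. By \eqref{eq:max}, \eqref{eq:Phi} and the Borel--Cantelli lemma, $\min_{[1,2]}L_k(\cdot,1)>K\psi(2^{1-k})$ for all large $k$. The lower limit is then at least $K$, and $K$ is arbitrary.

Suppose now that the series diverges. By monotonicity it diverges along the even indices $k\geq2$, and we only use these. Put $h_k=\psi(2^{-k})/2$, $\lambda_k=\lambda(h_k)$ and $m_k=\Phi(h_k)$. Let $N_k$ be the variable $N$ of \eqref{eq:moments} for the $k$-th rescaled sheet, with $E=[1,2]$ and $h=h_k$. Then $\E[N_k]\geq cm_k$ and $\E[N_k^2]\leq Cm_k$.

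Let $l>k$, so that $h_l\leq h_k$. The parameter of a line of $W$ counted by $N_l$, divided by that of a line counted by $N_k$, is at most $2^{1+k-l}\leq1/2$. Lemma \ref{lem:pair} gives
\[
\E[N_kN_l]\leq Cm_km_l\,h_k^{-\eta},\qquad\eta=\min\{4/5,\,2^{(3+k-l)/2}\}.
\]
If $l-k\geq\lambda_k$, then $h_k^{-\eta}\leq\exp(\lambda_k2^{(3-\lambda_k)/2})\leq C$. The remaining $l$ contribute in total at most
\[
C\lambda_km_k^2h_k^{-4/5}=Cm_kh_k^{1/5}\lambda_k^3\leq Cm_k.
\]
By \eqref{eq:PZ}, with positive probability $N_k>0$ for infinitely many $k$. By \eqref{eq:Lk}, the lower limit in the theorem is then at most $1$. This holds almost surely by Blumenthal's law. For $\ve\in(0,1)$ the series also diverges for $\ve\psi$, so the lower limit is zero.
\end{proof}

The next proposition produces exceptional lines at large times. It assumes no monotonicity, which matters for the ratio ergodic theorem.

\begin{prop}\label{prop:except}
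Let $(h_k)_{k\geq1}$ be a bounded nonnegative sequence with $\sum_k\Phi(h_k)=\infty$. Almost surely, for all $s$ in a dense $G_\delta$ subset of $[1,2]$ and all $\ve>0$, infinitely many $k$ satisfy
\begin{equation}\label{eq:except}
L(s,4^k)<\ve h_k2^k\qquad\text{and}\qquad\min_{2^k\leq x\leq3\cdot2^k}L^x(s,4^k)>c_12^k.
\end{equation}
\end{prop}

\begin{proof}
The hypothesis is unchanged if $(h_k)$ is multiplied by a positive constant, and a countable intersection of dense $G_\delta$ sets is a dense $G_\delta$ set. So it suffices to treat $\ve=2$ and $h_k\leq1/2$. We discard the indices with $h_k<k^{-2}$, and round each remaining $h_k$ down to $2^{-n_k}$ with $n_k\geq1$ an integer. The series still diverges, and $h_k2^k\to\infty$.

Let $J_k=[4^{k-n_k},4^k]$, so that $q(J_k)=h_k$. Call $k$ minimal if $J_k$ contains no other interval of this family. Every $J_l$ contains some $J_k$ with $k$ minimal, and then $k\leq l$ and $h_l\leq2^{k-l}h_k$. By \eqref{eq:Phi},
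\[
\sum_l\Phi(h_l)\leq\sum_{k\text{ minimal}}\Phi(h_k)\sum_{i\geq0}\Phi(2^{-i}).
\]
We may therefore keep only the minimal indices. Along them, $k-n_k$ is strictly increasing.

Fix a non-degenerate closed interval $I\subset[1,2]$. Let $S_k$ be a $\lambda(h_k)^{-2}$-separated subset of $I$ of largest cardinality, and put $m_k=h_k\#S_k\geq|I|\Phi(h_k)$. Let $A_k(s)$ be the event $A(s,h_k)$ for the sheet $W^{0,2^k}$, and let $N_k=\sum_{s\in S_k}\one_{A_k(s)}$. Then $\E[N_k]\geq cm_k$, and $A_k(s)$ implies that $W_{s,\cdot}>0$ on $J_k$.

Let $k\leq l$ and $d=(l-n_l)-(k-n_k)\geq0$. If $J_k\cap J_l=\emptyset$, then \eqref{eq:pair} gives $\E[N_kN_l]\leq Cm_km_l$. Otherwise $q(J_k\cap J_l)=2^dh_k\leq1$, and \eqref{eq:pair} and \eqref{eq:kappa} give
\[
\Pb\big(A_k(s)\cap A_l(s')\big)\leq Ch_kh_l(2^dh_k)^{\kappa(s,s')-1}\leq Ch_l\,2^{-4d/5}h_k^{\kappa(s,s')}.
\]
By \eqref{eq:sum}, in this case $\E[N_kN_l]\leq C2^{-4d/5}m_l$. For fixed $l$, distinct indices $k$ give distinct integers $d$. Hence \eqref{eq:PZ} applies, and with positive probability $N_k>0$ for infinitely many $k$.

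Let $\xi_k$ be the infimum of $L(s,4^k)/(h_k2^k)$ over those $s\in I$ that satisfy the second inequality of \eqref{eq:except}, with $\inf\emptyset=\infty$. We have shown that $\Pb(\liminf\xi_k\leq1)>0$. For fixed $t$, this lower limit does not change if all the local times $L^x(s,4^k)$ are replaced by $L^x(s,4^k)-L^x(s,t)$. Indeed $h_k2^k\to\infty$, and $L^x(s,t)=0$ for all $s\in I$ once $x$ is large. The lower limit is thus measurable for the tail $\sigma$-algebra, and $\liminf\xi_k\leq1$ almost surely.

Let $O_k$ be the set of $s\in[1,2]$ satisfying \eqref{eq:except} with $\ve=2$. It is relatively open. Letting $I$ range over intervals with rational endpoints, we see that almost surely each set $\bigcup_{k\geq n}O_k$ is dense. Baire's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
The integral converges if and only if $\sum_k\Phi(\psi(4^k))$ does. In the convergent case, let $K\geq1$. By scaling, \eqref{eq:max} and the Borel--Cantelli lemma, $\min_{[1,2]}L(\cdot,4^k)>2K\,2^k\psi(4^k)$ for all large $k$. For such $k$ and $4^k\leq t\leq4^{k+1}$, monotonicity gives $\min_{[1,2]}L(\cdot,t)>K\sqrt t\,\psi(t)$. In the divergent case, apply Proposition \ref{prop:except} with $h_k=\psi(4^k)$.
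\end{proof}

\subsection{On the ratio ergodic theorem}

For $f\in L^1(\R)$ and $k\geq0$, recall that $a_k=\int_{2^k\leq|x|<2^{k+1}}|f(x)|\dd x$.

\begin{theorem}\label{theo:ratio}
Let $f\in L^1(\R)$.
\begin{enumerate}
\item If $\sum_k\Phi(a_k)<\infty$, then almost surely \eqref{eq:ratio} holds uniformly in $s\in[1,2]$.
\item If $f\geq0$ and $\sum_k\Phi(a_k)=\infty$, then almost surely, for all $s$ in a dense $G_\delta$ subset of $[1,2]$,
\[
\limsup_{t\to\infty}\frac{1}{L(s,t)}\int_0^tf(W_{s,u})\dd u=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:ratio}
Let $f\geq0$ be integrable. The convergence
\[
\frac{1}{\ell_t(\omega)}\int_0^tf(\omega_u)\dd u\longrightarrow\int_\R f(x)\dd x\qquad(t\to\infty)
\]
holds quasi-surely if and only if $\sum_k\Phi(a_k)<\infty$.
\end{corollary}

\begin{remark}
For $k\geq1$ we have $\Phi(a_k)\leq a_k\lambda(k^{-2})^2+\Phi(k^{-2})$. The series therefore converges as soon as $\int|f(x)|(\log\log(16+|x|))^2\dd x<\infty$. The function $f(x)=\one_{\{x\geq16\}}/(x\log x\,(\log\log x)^\gamma)$ is integrable for $\gamma>1$, but it obeys the ratio ergodic theorem quasi-surely only for $\gamma>3$.
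\end{remark}

For the sufficiency we must know that a small local time at zero does not come with an unusually rough local time profile. Recall $\Gamma$ from Corollary \ref{cor:Gamma}.

\begin{lemma}\label{lem:weight}
For all $h>0$,
\[
\Pb\Big(\min_{1\leq s\leq2}L(s,1)\leq h\big(1+\Gamma(4)\big)^2\Big)\leq C\Phi(h).
\]
\end{lemma}

\begin{proof}
Write $L_*(t)=\min_{1\leq s\leq2}L(s,t)$. For $j\geq0$, let $\Gamma_j$ be the variable $\Gamma(1)$ for the sheet $W^{\tau,w}$ with $\tau=4^{-j}$ and $w=2^{1-j}$. It is independent of $\F_{4^{-j}}$. Cutting $(0,4]$ into the intervals $(4^{-j},4^{1-j}]$ and using \eqref{eq:shift}, we get
\[
\Gamma(4)\leq2\sum_{j\geq0}2^{-7j/8}\Gamma_j.
\]
Hence, for $z>0$, the event $\Gamma(4)\geq z$ implies that $\Gamma_j\geq cz2^{j/2}$ for some $j$. The event $\{L_*(1)\leq h\}$ is contained in $\{L_*(4^{-j})\leq h\}$. The latter belongs to $\F_{4^{-j}}$ and, by scaling and \eqref{eq:max}, has probability at most $C\Phi(2^jh)\leq C2^j\Phi(h)$. Since $\Gamma(1)$ has a fourth moment,
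\[
\Pb\big(L_*(1)\leq h,\ \Gamma(4)\geq z\big)\leq C\Phi(h)\sum_{j\geq0}2^j(z2^{j/2})^{-4}\leq C\Phi(h)z^{-4}.
\]
We now split according to the integer $i\geq0$ for which $2^i\leq1+\Gamma(4)<2^{i+1}$. The probability in the statement is at most
\[
C\Phi(4h)+C\sum_{i\geq1}\Phi(4^{i+1}h)\,2^{-4(i-1)}\leq C\Phi(h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:ratio}]
By Theorem \ref{theo:lower}, $\min_{[1,2]}L(\cdot,t)>0$ for large $t$. We may assume $\|f\|_1>0$. In view of Corollary \ref{cor:ratio}, we prove both assertions simultaneously for all the ratios
\[
Q_\theta(s,t)=\frac{1}{L(s,t)}\int_\R f(x)L^{\theta x}(s,t)\dd x,\qquad1\leq\theta\leq\sqrt2.
\]
The ratio in the theorem is $Q_1$.

(1) Put $\chi(y)=\min\{|y|,|y|^{-1}\}^{1/8}$ and $b_m=\int|f(x)|\chi(2^{-m}x)\dd x$ for $m\geq0$. Then
\[
b_m\leq2^{-m/8}\|f\|_1+2\sum_{k\geq0}2^{-|k-m|/8}a_k.
\]
By subadditivity and \eqref{eq:Phi}, $\sum_m\Phi(b_m)<\infty$. Let $\Xi_m$ be the variable $1+\Gamma(4)$ for the sheet $W^{0,2^m}$, and let $K\geq1$. Lemma \ref{lem:weight} and the Borel--Cantelli lemma show that, almost surely, for all large $m$,
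\begin{equation}\label{eq:good}
\min_{1\leq s\leq2}L(s,4^m)>K2^mb_m\Xi_m^2.
\end{equation}
Let $4^m\leq t\leq4^{m+1}$, $s\in[1,2]$ and $y=2^{-m}x$. If $|y|>\Xi_m$, then $L^{\theta x}(s,t)=0$. If $|y|\leq\Xi_m$, then $|y|^{1/8}\leq\Xi_m^{1/4}\chi(y)$, and so
\[
|L^{\theta x}(s,t)-L(s,t)|\leq2^m\,\Xi_m|\theta y|^{1/8}\leq2^{m+1}\Xi_m^2\,\chi(y).
\]
Together with \eqref{eq:good}, this gives, for all large $m$,
\[
\Big|Q_\theta(s,t)-\int_\R f(x)\dd x\Big|\leq\frac2K+\int_{|x|>2^m}|f(x)|\dd x.
\]
As $K$ is arbitrary, $Q_\theta(s,t)$ converges to $\int f$ uniformly in $s$ and $\theta$.

(2) Since $\Phi$ is subadditive and $-W$ is a Brownian sheet, we may assume that $\sum_k\Phi(h_k)=\infty$, where $h_k=\int_{2^k}^{2^{k+1}}f(x)\dd x$. If $2^k\leq x\leq2^{k+1}$, then $2^k\leq\theta x\leq3\cdot2^k$. Hence \eqref{eq:except} implies that $Q_\theta(s,4^k)\geq c_1/\ve$ for all $\theta\in[1,\sqrt2]$. The assertion follows from Proposition \ref{prop:except}.
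\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
For $s=e^r\in[1,2]$, the ratio in the statement, evaluated at $\omega=U_r$, equals $Q_{\sqrt s}(s,t)$. If the series converges, the preceding proof gives the convergence for all $r\leq\log2$ almost surely, and stationarity extends it to all $r\geq0$. If the series diverges, the same proof shows that almost surely the convergence fails for some $r\leq\log2$. The set of paths on which it fails then has positive capacity.
\end{proof}

\end{document}
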